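\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{c\ell}
\newcommand{\epeta}{\widehat{\eta}_{\mathrm{ep}}}
\newcommand{\AS}{\mathbf{I}}
\newcommand{\wt}{\widetilde}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}

\title{A short proof of the index formula for families of\\ end-periodic Dirac operators}
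\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Taylor's formula for the Chern character of the index bundle of a Fredholm family of end-periodic Dirac operators. The family is made invertible by a finite rank perturbation, and the ordinary supertrace of its heat operator is localized by a cutoff function which moves out along the end. The analysis on the non-compact fibers reduces to an elementary comparison of resolvents, and no renormalized trace is used. The end-periodic eta form appears as the integral, over the Fourier-Laplace parameter, of the transgression form of a family with closed fibers. We also show that one term discarded in the original definition of this form has to be kept.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{section:intro}

A family of Dirac operators parametrized by a closed manifold $B$ has an index in $K(B)$ as soon as its members are Fredholm. For closed fibers, Bismut \cite{bismut}, following a proposal of Quillen \cite{quillen}, computed the Chern character of this index with a superconnection $A_t$. The class of $\Str(e^{-A_t^2})$ does not depend on $t$; large $t$ gives the index and small $t$ gives the integral of a local index form $\AS$. For fibers with boundary or with cylindrical ends, Bismut and Cheeger \cite{bc} and Melrose and Piazza \cite{mp} obtained a formula with an extra term, the eta form, which extends the Atiyah-Patodi-Singer theorem \cite{aps}.

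The Fredholm theory on manifolds with periodic ends is due to Taubes \cite{tau}, and the index of a single Dirac operator on such a manifold was computed by Mrowka, Ruberman and Saveliev \cite{mrs}. Taylor \cite{taylor} extended their method to families. His argument uses Gaussian heat kernel bounds, a renormalized supertrace and its defect formula, a long-time limit in the presence of a kernel bundle, and a pseudodifferential parametrix to treat kernels of varying dimension. It is the only earlier proof known to us. The later papers \cite{taylor2} and \cite{sz} concern, respectively, end-periodic smoothing operators and single operators on surfaces.

We prove the main theorem of \cite{taylor} without these four tools. The notation is explained in \S\ref{section:geometry} and \S\ref{section:FL}.

\begin{theorem*}
Let $M\to B$ be an end-periodic fiber bundle with even-dimensional fibers over a closed manifold. Denote its compact part by $Z$, the infinite cyclic covering which models its end by $\wt Y\to Y$, and the height function by $f:\wt Y\to\mb R$, and put $W_0=f^{-1}[0,1]$. Let $D$ be a Fredholm family of end-periodic Dirac operators on $M$. Then the form
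\begin{equation}\label{eqn:main}
\int_{Z/B}\AS(D(Z))-\int_{W_0/B}f\,\AS(D(Y))-\frac12\,\epeta
\end{equation}
is closed and represents $\ch(\Ind D)$ in de Rham cohomology. Here
\begin{equation}\label{eqn:etaintro}
\epeta=\frac1\pi\int_0^\infty\!\!\int_0^{2\pi}\!\!\int_0^1
\Str\Bigl(c_t\,e^{-sA_t(\theta)^2}\dot A_t(\theta)\,e^{-(1-s)A_t(\theta)^2}\Bigr)\,ds\,d\theta\,dt,
\end{equation}
where $c_t=[A_t(Y),f]$ and $A_t(\theta)=A_t(Y)-i\theta c_t$ is the indicial family of the Bismut superconnection. The form $\epeta$ is smooth, its degree $0$ part is the end-periodic eta invariant of \cite[Theorem A]{mrs}, and for a cylindrical end it is the Bismut-Cheeger eta form.
\end{theorem*}

No assumption is made on the dimensions of the kernels. The explicit expression for $\epeta$ in \cite{taylor} needs a correction. Three terms $\alpha_2,\beta_2,\gamma_2$ arise in the transgression there, and $\beta_2$ is discarded as exact. We show in \S\ref{section:comparison} that the $t$-integrand of \eqref{eqn:etaintro} equals $-2(\alpha_2+\beta_2+\gamma_2)$ modulo exact forms. The two definitions therefore give the same index formula whenever $\beta_2$ is exact, for instance when $df$ vanishes on horizontal vectors. Example \ref{example} shows that in general the formula is false if $\beta_2$ is left out.

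The proof has three steps. First we add a finite-dimensional bundle $V$ with $[V]=-\Ind D$ and perturb $D$ to an invertible family, so that the heat operator tends to zero as $t\to\infty$. Next we differentiate $\Str(\chi e^{-A_t^2})$ in $t$, for a cutoff $\chi$ of compact support. Up to an exact form, the result is an integral over the support of $d\chi$. Finally we choose $\chi$ so that the translates of $d\chi$ add up to $-df$, and move it out along the end. The integral over the support of $d\chi$ then converges to the eta term, while $\int\chi\,\AS$ gives both local terms of \eqref{eqn:main}. The only index theory we quote is Bismut's theorem for closed fibers (Theorem \ref{thm:closed}). We use no result of \cite{taylor} or \cite{mrs}, and no index theorem for manifolds with boundary.

Several of the devices are borrowed. Stabilization is due to Atiyah and Singer \cite{as4}. Switching on a smoothing perturbation by a function of $t$ comes from \cite{mp}. The closest precedent for the method is Bunke's local index theory for tamed families \cite{bunke}, which combines invertible perturbations with cutoff supertraces on cylindrical ends. Treating heat operators of superconnections through resolvents follows Bismut and Lebeau \cite{bl}. Using the twisting parameter as a base variable goes back to Lusztig \cite{lusztig}; see \cite[\S10.2]{lp} for eta forms of such families.

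\section{End-periodic families and their index bundles}\label{section:geometry}

\subsection{Geometric data}
Let $B$ be closed, and let $Y\to B$ be a fiber bundle with closed oriented fibers of even dimension $n$. Let $p:\wt Y\to Y$ be an infinite cyclic covering, with deck transformations $x\mapsto x+k$, and let $f:\wt Y\to\mb R$ be smooth with $f(x+1)=f(x)+1$. Thus $df$ descends to $Y$. An \emph{end-periodic fiber bundle} is a fiber bundle over $B$, with oriented fibers, of the form
\[
M=Z\cup f^{-1}[0,\infty).
\]
Here $Z$ is compact, the two pieces meet along $f^{-1}(0)$, which is a hypersurface in each fiber, and the projection of the end to $B$ is induced by that of $Y$.

We are given a vertical metric, a horizontal distribution, and a $\mb Z_2$-graded Hermitian Clifford module $E\to M$ with a unitary Clifford connection. On the end all of these are pulled back from $Y$. They determine the Dirac operators $D=(D^z)_{z\in B}$ and the rescaled Bismut superconnection \cite[Chapter 10]{bgv}
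\[
A_t=t^{1/2}D+A_{[1]}+t^{-1/2}A_{[2]} .
\]
This is built locally from the data: $A_{[1]}$ is the horizontal covariant derivative plus a term of order zero, and $A_{[2]}$ is a bundle endomorphism of form degree two. Hence $A_t^2-tD^2$ is a vertical differential operator of order at most one which raises the form degree, and
\begin{equation}\label{eqn:leibniz}
[A_t,\phi]=t^{1/2}\cl(d_V\phi)+d_H\phi
\end{equation}
for a function $\phi$, where $d_V\phi$ and $d_H\phi$ are the vertical and horizontal parts of $d\phi$. We write $D(Y),A_t(Y)$ and $\wt D,\wt A_t$ for the same objects on $Y$ and $\wt Y$.

Brackets are supercommutators, $1$-forms on the base anticommute with odd operators, and a dot means $\partial_t$. If $S$ has a smooth kernel $K_S$ whose restriction to the diagonal has compact support, then $\Str S=\int_{M/B}\str K_S(x,x)\,dx$. We normalize characteristic forms as in \cite{bgv}, so that $\ch(\nabla)=\str e^{-\nabla^2}$ and the local index form is
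\[
\AS=(2\pi i)^{-n/2}\,\widehat A(T(M/B))\,\ch'(E),
\]
with $\ch'(E)$ the Chern character form of the twisting curvature. It restricts to $\AS(D(Z))$ on $Z$ and to the lift of $\AS(D(Y))$ on the end.

\begin{theorem}[Bismut]\label{thm:closed}
Let $X\to B'$ be a fiber bundle with closed oriented even-dimensional fibers, with geometric data as above. The following limits are locally uniform on $B'$.
\begin{enumerate}[(a)]
\item For $\phi\in C^\infty(X)$, $\Str(\phi e^{-A_t^2})\to\int_{X/B'}\phi\,\AS$ as $t\to0$.
\item If all the Dirac operators are invertible, then $\int_0^\infty\Str(\dot A_te^{-A_t^2})\,dt$ converges to a smooth form whose differential is $\int_{X/B'}\AS$.
\end{enumerate}
\end{theorem}
\noindent See \cite[Theorems 10.21 and 10.23]{bgv} for (a), and \cite[Theorems 9.23 and 10.32]{bgv} for (b).

\subsection{Sobolev spaces}\label{section:sobolev}
Let $H^k$, $k\in\mb Z$, denote the Sobolev spaces of sections over a fiber of $M$ or $\wt Y$. The fibers are complete, so $D$ is essentially self-adjoint. They are covered by finitely many charts and their translates, so the local elliptic and Sobolev inequalities hold with uniform constants. Thus the norm of $H^k$ is equivalent to $\|(1+D^2)^{k/2}u\|_{L^2}$, and
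\begin{equation}\label{eqn:sobolev}
|K_S(x,y)|\le C\,\|S\|_{H^{-n}\to H^n},
\end{equation}
uniformly in $z$, $x$ and $y$.

Over a coordinate ball in $B$ we trivialize $M$ and $E$ by parallel transport along rays. The transport exists because $df$ is bounded on horizontal lifts, and far along the end it commutes with translation. In such a trivialization the vertical operators built from the data have coefficients which are smooth in $z$ and periodic outside a compact set. They are therefore smooth families of bounded operators between Sobolev spaces.

\subsection{An invertible perturbation}
From now on each $D^z:H^1\to L^2$ is Fredholm. Given a graded Hermitian bundle $V\to B$, we add to each fiber $M_z$ an isolated point of mass one carrying $V_z$, and let $D$ act there by zero. This replaces $H^k$ by $H^k\oplus V_z$ and lets us keep our notation for kernels and supertraces.

\begin{lemma}\label{lemma:P}
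There are a bundle $V$ with $\Ind D=[V^-]-[V^+]$, a family $P$ of odd self-adjoint operators with smooth compactly supported kernel, and $\nu>0$ such that $(D+P)^2\ge2\nu$ on every fiber.
\end{lemma}
\begin{proof}
The range of $(D^z)^+$ is closed and has finite codimension, so it has a complement spanned by smooth sections of compact support. Surjectivity is an open condition and $B$ is compact. Hence there are $s_1,\dots,s_q\in C_c^\infty(M;E^-)$ such that
\[
T:H^1(E^+)\oplus\mb C^q\to L^2(E^-),\qquad T(u,v)=D^+u+\textstyle\sum_j v_js_j,
\]
is onto for all $z$. Put $V^+=B\times\mb C^q$ and $V^-=\ker T$. Then $[V^-]-[V^+]$ is by definition the index bundle \cite{as4}. By elliptic regularity, $T$ maps $H^{k+1}\oplus\mb C^q$ onto $H^k$ for every $k\ge0$, with the same kernel. So $V^-$ has local frames which are smooth in $(z,x)$.

Let $\Pi$ be the orthogonal projection of $L^2(E^+)\oplus V^+$ onto $V^-$. Let $\kappa\in C_c^\infty(M;[0,1])$ act by multiplication on $E^+$ and as the identity on $V^+$. The unit sphere bundle of $V^-$ is compact, so $\Pi\kappa|_{V^-}$ is invertible for all $z$ once $\kappa=1$ on a large enough compact set. Then
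\[
(T,\Pi\kappa):H^1(E^+)\oplus V^+\to L^2(E^-)\oplus V^-
\]
is bijective. It equals $D^++P^+$, where $P^+$ has a smooth kernel of compact support. Take $P=P^++(P^+)^*$. Then $D+P$ is self-adjoint and invertible, and compactness of $B$ gives $\nu$.
\end{proof}

We fix a graded connection $\nabla^V$ on $V$, so that $-\ch(\nabla^V)$ represents $\ch(\Ind D)$. We also fix $N_0\ge1$ such that the kernel of $P$ vanishes when either argument lies in $\{f>N_0\}$.

\section{Fourier-Laplace transform and the indicial family}\label{section:FL}

For a compactly supported section $u$ over $\wt Y_z$ and $\theta\in\mb R$, set, as in \cite{tau},
\[
(\mc F_\theta u)(p(x))=\sum_{k\in\mb Z}e^{i\theta f(x+k)}u(x+k),
\qquad\text{so that}\qquad
u(x)=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta f(x)}(\mc F_\theta u)(p(x))\,d\theta .
\]
The transform carries a periodic differential operator $S$ to the operator $S(\theta)=e^{i\theta f}Se^{-i\theta f}$ on $Y$. By Parseval's identity it identifies $H^k(\wt Y_z)$ with $L^2([0,2\pi],\frac{d\theta}{2\pi};H^k(Y_z))$ for $k\ge0$, unitarily if $k=0$. By \eqref{eqn:leibniz}, the transforms of $\wt D$ and $\wt A_t$ are
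\[
D_\theta=D(Y)-i\theta\cl(d_Vf),\qquad A_t(\theta)=A_t(Y)-i\theta c_t,\qquad\text{where } c_t=t^{1/2}\cl(d_Vf)+d_Hf .
\]
Replacing $\theta$ by $\theta+2\pi$ conjugates them by the function $e^{2\pi if}$ on $Y$.

\begin{lemma}\label{lemma:FL}
\begin{enumerate}[(a)]
\item $\wt D^2\ge2\nu$, and $D_\theta^2\ge2\nu$ for every $\theta$.
\item If $\mc F_\theta S=S(\theta)\mc F_\theta$, where $S(\theta)$ is a smooth family of smoothing operators on $Y_z$, then
\[
K_S(x,x)=\frac1{2\pi}\int_0^{2\pi}K_{S(\theta)}(p(x),p(x))\,d\theta .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A compactly supported section $u$ over $\wt Y_z$ can be translated into $\{f>N_0\}$, where $\wt D=D+P$. So $\|\wt Du\|^2\ge2\nu\|u\|^2$, and this extends to $H^1$. Apply it to the section with transform $a(\theta)w$, where $a\in C_c^\infty(0,2\pi)$ and $w$ is smooth on $Y_z$:
\[
\int_0^{2\pi}|a(\theta)|^2\bigl(\|D_\theta w\|^2-2\nu\|w\|^2\bigr)\,d\theta\ge0 .
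\]
The expression in parentheses is continuous in $\theta$ and $a$ is arbitrary, which proves (a). For (b), the inversion formula gives
$K_S(x,y)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta(f(y)-f(x))}K_{S(\theta)}(p(x),p(y))\,d\theta$.
\end{proof}

\section{Heat kernel estimates}\label{section:heat}

\subsection{The heat operator}
Choose a smooth function $\rho(t)$ which is $0$ for $t\le1$ and $1$ for $t\ge2$. Put
\[
\mc A_t=(A_t\oplus\nabla^V)+t^{1/2}\rho(t)P,\qquad \mb A=\mc A_t+dt\,\partial_t .
\]
Thus $\mb A$ is a superconnection over $B\times(0,\infty)$, with curvature $\mb A^2=\mc A_t^2+dt\,\dot{\mc A}_t$. Let $\sigma_t$ be the automorphism of the exterior algebra which multiplies $1$-forms on $B$ by $t^{-1/2}$ and $dt$ by $t^{-3/2}$. With $\mc D=D+\rho P$ we have $\mb A^2=t\,\sigma_tL\sigma_t^{-1}$, where
\[
L=\bigl(\mc D+(A_{[1]}\oplus\nabla^V)+A_{[2]}\bigr)^2+\tfrac12\,dt\,\bigl(\mc D+2t\rho'P-A_{[2]}\bigr)=\mc D^2+Q .
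\]
The operator $L$ varies with $t$ only on $[1,2]$. Hence $Q:H^{k+1}\to H^k$ is bounded uniformly in $(z,t)$, and the norm of $H^k$ is uniformly equivalent to $\|(1+\mc D^2)^{k/2}u\|_{L^2}$. Since $Q$ raises the form degree, the resolvent of $L$ is a finite sum:
\[
R=(\lambda-L)^{-1}=\sum_{j=0}^{\dim B+1}R_0(QR_0)^j,\qquad R_0=(\lambda-\mc D^2)^{-1}.
\]

Let $\Gamma_t$ be the contour $\{b+re^{\pm i\pi/4}:r\ge0\}$, oriented downwards, with vertex $b=-1/t$ for $t<2$ and $b=\nu$ for $t\ge2$. The spectrum of $\mc D^2$ lies in $[0,\infty)$, and in $[2\nu,\infty)$ when $t\ge2$. So for $\lambda\in\Gamma_t$ and $\mu$ in this spectrum, $|\lambda|\ge C^{-1}$ and $|\lambda-\mu|\ge C^{-1}(1+|\lambda|+\mu)$. The spectral theorem gives the following bound for $R_0$, and the finite sum then gives it for $R$:
\begin{equation}\label{eqn:resolvent}
\|R\|_{H^k\to H^{k+j}}\le C_k\,|\lambda|^{j/2-1},\qquad j=0,1,2,\quad\lambda\in\Gamma_t,
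\end{equation}
uniformly in $(z,t)$. We define $e^{-\mb A^2}=\sigma_te^{-tL}\sigma_t^{-1}$, where
\begin{equation}\label{eqn:contour}
e^{-tL}=\frac1{2\pi i}\int_{\Gamma_t}e^{-t\lambda}R\,d\lambda
=\frac{(-1)^m\,m!}{2\pi i\,t^m}\int_{\Gamma_t}e^{-t\lambda}R^{m+1}\,d\lambda\qquad(m\ge0).
\end{equation}
The second expression comes from integration by parts.

\begin{lemma}\label{lemma:heat}
The operator $e^{-\mb A^2}$ commutes with $\mb A$. Its kernel $K_t(x,y)$ is smooth in $(z,t,x,y)$, and $|K_t(x,y)|\le Ce^{-\nu t}$ for $t\ge2$.
\end{lemma}
\begin{proof}
By \eqref{eqn:resolvent}, $R^{m+1}:H^k\to H^{k+2m+2}$ is uniformly bounded. For $t\ge2$ conjugation by $\sigma_t$ does not enlarge any coefficient, so \eqref{eqn:contour} and \eqref{eqn:sobolev} give the decay.

By Cauchy's theorem we may move the vertex to any negative number, in particular to one independent of $t$. A derivative in $z$ or $t$ satisfies $\partial R=R(\partial L)R$. Hence all derivatives of $R^{m+1}$ are also bounded from $H^k$ to $H^{k+2m+2}$, uniformly in $\lambda$ and locally uniformly in $(z,t)$. As $k$ and $m$ are arbitrary, the kernel is smooth.

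Finally, $e^{-\mb A^2}=\frac1{2\pi i}\int e^{-\lambda}(\lambda-\mb A^2)^{-1}d\lambda$ over the contour with vertex $-1$. On smooth forms with values in $\bigcap_kH^k$, the operator $\lambda-\mb A^2$ is bijective and commutes with $\mb A$. So its inverse commutes with $\mb A$, and so does the integral.
\end{proof}

With $V=0$ and $P=0$, the same construction applies to $\wt Y$ and to the indicial family, by Lemma \ref{lemma:FL}(a). For $t<2$ it applies to any family with closed fibers. On closed fibers \eqref{eqn:contour} is the usual heat operator. We write $\wt K_t$ for the kernel on $\wt Y$.

\subsection{Comparison of heat kernels}
The next lemma controls both the limit along the end and the short-time limit. Put $l=\dim B+3$ and $m=2n+2l$.

\begin{lemma}\label{lemma:compare}
Let $M'$ be $\wt Y$ or a family with closed fibers, with heat kernel $K_t'$. Let an open set $U\subset M$ be identified, together with its geometric data, with an open set of $M'$. Assume either that $t\le1$, or that $M'=\wt Y$ and $U\subset\{f>N_0\}$.

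Let $\psi_0,\dots,\psi_m:U\to[0,1]$ be smooth, with supports closed in both $M$ and $M'$, and with $\psi_{j+1}=1$ near $\supp\psi_j$. Suppose that their vertical derivatives satisfy $|\nabla^r\psi_j|\le C_r\varepsilon$ for $r\ge1$, where $\varepsilon\le1$. Then
\[
|K_t(x,x)-K_t'(x,x)|\le C\varepsilon\,t\,e^{-\nu t}\qquad\text{wherever }\psi_0(x)=1 .
\]
The constant $C$ depends on the $\psi_j$ only through the $C_r$ and, in the closed case, a compact subset of the base over which they are supported.
\end{lemma}
\begin{proof}
Let $R'$ be the resolvent on $M'$, and put $S_j=\psi_j(R-R')\psi_0$, regarded as an operator on $M_z$. By hypothesis, the terms of $L$ which contain $P$ have kernels that vanish when either argument lies in $U$. So for every $u$, the section $w=(R-R')\psi_0u$ solves the differential equation $(\lambda-L)w=0$ on $U$. It follows that $(\lambda-L)\psi_jw=-[L,\psi_j]\psi_{j+1}w$ on $M_z$, that is, $S_j=-R[L,\psi_j]S_{j+1}$. As $m$ is even,
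\[
S_0=R[L,\psi_0]\;R[L,\psi_1]\cdots R[L,\psi_{m-1}]\;S_m .
\]
The commutator $[L,\psi_j]$ has order one, and its norm from $H^k$ to $H^{k-1}$ is $O(\varepsilon)$. By \eqref{eqn:resolvent}, each factor $R[L,\psi_j]$ has norm $O(\varepsilon)$ from $H^k$ to $H^{k+1}$, and norm $O(\varepsilon|\lambda|^{-1/2})$ from $H^k$ to $H^k$. Use the first bound for $2n$ factors and the second for the other $2l$. Since $S_m$ has norm $O(|\lambda|^{-1})$ on $H^{-n}$, we get
\[
\|S_0\|_{H^{-n}\to H^n}\le C\varepsilon\,|\lambda|^{-l-1}.
\]
By \eqref{eqn:sobolev} and \eqref{eqn:contour}, the kernel of $\psi_0(e^{-tL}-e^{-tL'})\psi_0$ is bounded by
\[
C\varepsilon\int_{\Gamma_t}|e^{-t\lambda}|\,|\lambda|^{-l-1}\,|d\lambda|\ \le\
\begin{cases}C\varepsilon\,t^{l},&t<2,\\ C\varepsilon\,e^{-\nu t},&t\ge2,\end{cases}
\]
where in the first case we used that $t\,\Gamma_t$ is a fixed contour. Conjugation by $\sigma_t$ costs at most a factor $\max(1,t^{-l/2})$, and $l/2\ge1$.
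\end{proof}

\begin{corollary}\label{cor:limits}
\begin{enumerate}[(a)]
\item If $N\ge3N_0$ and $f(x)\ge N$, then for all $t>0$
\[
|K_t(x,x)-\wt K_t(x,x)|\le CN^{-1}\,t\,e^{-\nu t}.
\]
\item Let $\chi\in C_c^\infty(M)$, extended by $1$ on the added points. Then, uniformly on $B$,
\[
\lim_{t\to0}\Str\bigl(\chi e^{-\mc A_t^2}\bigr)=\int_{M/B}\chi\,\AS+\ch(\nabla^V).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Take $U=\{f>N/3\}$ and $\psi_j=\phi_j(f/N)$, where the $\phi_j$ are fixed nested cutoffs which are $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Then $\varepsilon=1/N$.

(b) For $t\le1$ we have $\mc A_t=A_t\oplus\nabla^V$, so the added points contribute $\ch(\nabla^V)$. On $M$, a partition of unity reduces us to $\chi$ supported in a small product chart $U=U_0\times\{\text{ball}\}$, with $U_0\subset B$. Over such a chart, $E$ with its connection is the spinor bundle tensored with a trivial graded bundle with unitary connection \cite[\S3.3]{bgv}. After shrinking the chart, we extend this connection, the vertical metric and the horizontal distribution to the bundle of tori $M'=U_0\times T^n$. Now apply Lemma \ref{lemma:compare} with $\varepsilon=1$ and $\psi_0=1$ on $\supp\chi$, and then Theorem \ref{thm:closed}(a) to $M'$.
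\end{proof}

\section{Cutoff transgression formula and eta form}\label{section:transgression}

\subsection{Transgression with a cutoff}
Define the odd operator $\Theta_t$ on $M$ by
\[
e^{-\mb A^2}=e^{-\mc A_t^2}-dt\,\Theta_t ,
\]
and define $\wt\Theta_t$ on $\wt Y$ and $\Theta_t(\theta)$ on $Y$ in the same way. On $Y$ we abbreviate $F=A_t(\theta)^2$ and $\langle S\rangle=\frac1{2\pi}\int_0^{2\pi}\Str S\,d\theta$. Duhamel's formula on the closed fibers gives
\[
\Theta_t(\theta)=\int_0^1e^{-sF}\dot A_t(\theta)\,e^{-(1-s)F}\,ds .
\]
The $t$-integrand of \eqref{eqn:etaintro} is therefore
\begin{equation}\label{eqn:etat}
\epeta(t)=2\,\langle c_t\Theta_t(\theta)\rangle .
\end{equation}

Choose $g\in C_c^\infty(0,2)$ with $g\ge0$ and $\sum_{k\in\mb Z}g(s+k)=1$, and put $\chi(s)=\int_s^\infty g$. Then $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[2,\infty)$. For $N\ge3N_0$, let $\chi_N$ be $\chi(f-N)$ on the end, and $1$ on $Z$ and on the added points. It commutes with $P$, so \eqref{eqn:leibniz} gives
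\begin{equation}\label{eqn:commutator}
[\mb A,\chi_N]=-g(f-N)\,c_t .
\end{equation}

\begin{theorem}[Transgression formula]\label{thm:trans}
We have
\[
\frac d{dt}\Str\bigl(\chi_Ne^{-\mc A_t^2}\bigr)=-\frac12\,\epeta(t)-d_B\Str(\chi_N\Theta_t)+r_N(t),
\]
where $\int_0^\infty\sup_B|r_N(t)|\,dt\le C/N$.
\end{theorem}
\begin{proof}
If a family $S$ has a smooth kernel of compact support in the fibers, then $d\Str S=\Str[\mb A,S]$ on $B\times(0,\infty)$. Indeed, in a local trivialization $\mb A=d+\omega$, where the coefficients of $\omega$ are vertical differential operators and smoothing operators. The supertrace of $[\omega,S]$ vanishes by integration by parts and Fubini's theorem.

Apply this to $S=\chi_Ne^{-\mb A^2}\psi$, where $\psi$ has compact support and equals $1$ near $\supp\chi_N$. The kernel of $\chi_Ne^{-\mb A^2}[\mb A,\psi]$ vanishes on the diagonal, so Lemma \ref{lemma:heat} gives
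\[
d\Str\bigl(\chi_Ne^{-\mb A^2}\bigr)=\Str\bigl([\mb A,\chi_N]\,e^{-\mb A^2}\bigr).
\]
By \eqref{eqn:commutator}, the coefficient of $dt$ in this identity is
\[
\frac d{dt}\Str\bigl(\chi_Ne^{-\mc A_t^2}\bigr)+d_B\Str(\chi_N\Theta_t)=-\Str\bigl(g(f-N)\,c_t\,\Theta_t\bigr).
\]
The translates of $g(f-N)$ add up to $1$, so for every function $a$ on $Y_z$,
\begin{equation}\label{eqn:unfold}
\int_{\wt Y_z}g(f-N)\,p^*a\;dx=\int_{Y_z}a\,dx .
\end{equation}
By Corollary \ref{cor:limits}(a), and \eqref{eqn:unfold} with $a=1$, replacing $\Theta_t$ by $\wt\Theta_t$ on the right-hand side causes an error of size at most $CN^{-1}(1+t^{1/2})\,te^{-\nu t}$. This error is $r_N(t)$.

The Fourier-Laplace transform intertwines the resolvents on $\wt Y$ and $Y$, hence also the heat operators, so it carries $\wt\Theta_t$ to $\Theta_t(\theta)$. Lemma \ref{lemma:FL}(b) and \eqref{eqn:unfold} now give
\[
\Str\bigl(g(f-N)\,c_t\,\wt\Theta_t\bigr)=\langle c_t\Theta_t(\theta)\rangle=\tfrac12\,\epeta(t).\qedhere
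\]
\end{proof}

\subsection{Properties of the eta form}
Everything in this subsection takes place on closed fibers.

\begin{proposition}\label{prop:eta}
\begin{enumerate}[(a)]
\item The integral $\epeta=\int_0^\infty\epeta(t)\,dt$ converges uniformly to a smooth form on $B$.
\item Its degree $0$ part is the fiberwise eta invariant of \cite[Theorem A]{mrs}, namely
\[
\frac1{\pi i}\int_0^\infty\!\!\oint_{|\xi|=1}\Tr\bigl(\cl(d_Vf)\,D_\theta^+e^{-tD_\theta^-D_\theta^+}\bigr)\,\frac{d\xi}\xi\,dt,\qquad\xi=e^{i\theta}.
\]
\item Suppose that $\wt Y=\mb R\times\partial Z$ with product data, and that $f=r$ is the first coordinate. Let $A^\partial_t$ be the Bismut superconnection of $E|_{\partial Z}$ for the fiber bundle $\partial Z\to B$. Then $\epeta$ is the Bismut-Cheeger eta form
\[
\frac1{\sqrt\pi}\int_0^\infty\Str\bigl(\cl(dr)\,\dot A_t^\partial\,e^{-(A_t^\partial)^2}\bigr)\,dt .
\]
\end{enumerate}
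\end{proposition}
\begin{proof}
(a) Pull the geometric data back to $Y\times\mb R\to B\times\mb R$, and add $-i\theta\,df$ to the Clifford connection. The Dirac operators of this family are the $D_\theta$, which are invertible by Lemma \ref{lemma:FL}(a). Its Bismut superconnection is $\widehat A_t=A_t(\theta)+d\theta\,\partial_\theta$, with curvature $F-i\,d\theta\,c_t$. By Duhamel's formula and cyclicity of the supertrace,
\[
\Str\bigl(\partial_t\widehat A_t\,e^{-\widehat A_t^2}\bigr)=\Str\bigl(\dot A_t(\theta)e^{-F}\bigr)+i\,d\theta\,\Str\bigl(c_t\Theta_t(\theta)\bigr).
\]
Thus $\pi i\,\epeta(t)$ is the integral of the left-hand side over $0\le\theta\le2\pi$, and Theorem \ref{thm:closed}(b) applies.

(b) The degree $0$ part of \eqref{eqn:etat} is $\langle\cl(d_Vf)D_\theta e^{-tD_\theta^2}\rangle$. The same average with $\Tr$ in place of $\Str$ is zero, because
\[
2it\,\Tr\bigl(\cl(d_Vf)D_\theta e^{-tD_\theta^2}\bigr)=\partial_\theta\Tr e^{-tD_\theta^2}
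\]
and $\Tr e^{-tD_\theta^2}$ has period $2\pi$. So we may replace $\Str$ by $\Str+\Tr$, which is twice the trace over $E^+$. It remains to substitute $d\theta=d\xi/(i\xi)$.

(c) Here $c_t=t^{1/2}\cl(dr)$ anticommutes with $A_t^\partial$. On the Fourier mode $e^{2\pi ikr}$, with $\tau=2\pi k-\theta$,
\[
A_t(\theta)=i\tau c_t+A_t^\partial,\qquad F=t\tau^2+(A_t^\partial)^2 .
\]
Hence $c_t$ commutes with $F$, and $\epeta(t)=2\langle c_t\dot A_t(\theta)e^{-F}\rangle$. The sum over $k$ and the integral over $\theta$ combine into an integral over $\tau\in\mb R$. The term odd in $\tau$ drops out, and $\frac1\pi\int_{\mb R}t^{1/2}e^{-t\tau^2}d\tau=\pi^{-1/2}$.
\end{proof}

\section{Chern character of the index bundle}\label{section:index}

\subsection{Proof of the index formula}
In view of Proposition \ref{prop:eta}, the following completes the proof of the theorem in \S\ref{section:intro}.

\begin{theorem}[Index formula]\label{thm:index}
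The form \eqref{eqn:main} differs from $-\ch(\nabla^V)$ by an exact form. It is therefore closed and represents $\ch(\Ind D)$.
\end{theorem}
\begin{proof}
For $0\le s\le1$, the function $\sum_{k\ge0}\chi(s+k-N)$ has derivative $-\sum_{k\ge0}g(s+k-N)=-1$, since the terms with $k<0$ would vanish. So it equals $a_N-s$ for a constant $a_N$. Summing over the translates of $W_0$, we obtain
\begin{equation}\label{eqn:local}
\int_{M/B}\chi_N\,\AS=\int_{Z/B}\AS-\int_{W_0/B}f\,\AS+a_N\int_{Y/B}\AS .
\end{equation}
In particular \eqref{eqn:main} is smooth. The last term of \eqref{eqn:local} is exact by Theorem \ref{thm:closed}(b), because $D(Y)=D_0$ is invertible.

Let $\Sigma$ be a smooth singular cycle in $B$. Integrate the transgression formula over $\Sigma$, which removes the exact term, and then over $0<t<\infty$. The limit of $\Str(\chi_Ne^{-\mc A_t^2})$ as $t\to\infty$ is zero by Lemma \ref{lemma:heat}, and its limit as $t\to0$ is given by Corollary \ref{cor:limits}(b). Using \eqref{eqn:local}, we find
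\[
\int_\Sigma\Bigl(\ch(\nabla^V)+\int_{Z/B}\AS-\int_{W_0/B}f\,\AS-\frac12\,\epeta\Bigr)=O(1/N).
\]
The left-hand side does not depend on $N$, so it is zero. A smooth form whose integral over every smooth cycle vanishes is closed by Stokes' theorem, and exact by de Rham's theorem.
\end{proof}

\begin{remark}
If the kernels form a bundle with connection $\nabla_0$, it follows that $\ch(\nabla_0)$ equals \eqref{eqn:main} up to an exact form. This is how the result is displayed in \cite[Theorem 6.2]{taylor}. The primitive written there integrates the $\xi$-derivative of a single-valued form around the circle, so it is zero, and that display has to be read in cohomology.
\end{remark}

\subsection{Comparison with Taylor's eta form}\label{section:comparison}
This subsection is not used in the proof above. Write $A=A_t(\theta)$. With $\xi=e^{i\theta}$, the three terms of \cite[\S5.1]{taylor} mentioned in the introduction are
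\begin{gather*}
\alpha_2=-\bigl\langle t^{1/2}\cl(d_Vf)\,\dot Ae^{-F}\bigr\rangle,\qquad
\beta_2=-\bigl\langle d_Hf\,\dot Ae^{-F}\bigr\rangle,\\
\gamma_2=-i\int_0^1\bigl\langle\partial_\theta(e^{-sF})\,\dot F\,e^{-(1-s)F}\bigr\rangle\,ds .
\end{gather*}
The time-dependent eta form is defined there as $-2(\alpha_2+\gamma_2)$, and \cite[Proposition 5.3]{taylor} asserts that $\beta_2$ is exact.

\begin{proposition}\label{prop:comparison}
For every $t>0$, the form $\epeta(t)+2(\alpha_2+\beta_2+\gamma_2)$ is exact.
\end{proposition}
\begin{proof}
Put $G(v)=\langle c_te^{-vF}\dot Ae^{-(1-v)F}\rangle$, so that $G(0)=-\alpha_2-\beta_2$ and $\int_0^1G=\frac12\epeta(t)$. Since $\partial_\theta F=-i[A,c_t]$, Duhamel's formula and cyclicity give
\[
\gamma_2=\int_0^1(1-v)\,\bigl\langle[A,c_t]\,e^{-vF}\dot Fe^{-(1-v)F}\bigr\rangle\,dv .
\]
From $\dot F=[A,\dot A]$ we get $[A,\dot F]=[F,\dot A]$. Together with $d_B\Str S=\Str[A,S]$, this yields
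\[
d_B\bigl\langle c_te^{-vF}\dot Fe^{-(1-v)F}\bigr\rangle=\bigl\langle[A,c_t]\,e^{-vF}\dot Fe^{-(1-v)F}\bigr\rangle+G'(v).
\]
Hence, modulo exact forms, $\gamma_2=-\int_0^1(1-v)G'(v)\,dv=G(0)-\int_0^1G$.
\end{proof}

So the index formula holds on every cycle with $-2(\alpha_2+\beta_2+\gamma_2)$ in place of $\epeta(t)$. It holds with $-2(\alpha_2+\gamma_2)$ whenever $\beta_2$ is exact, in particular when $d_Hf=0$. In general $\beta_2$ cannot be dropped.

\begin{example}\label{example}
Let $B$ be a closed oriented surface, and let $u,v$ be real functions on $B$ with $|v|<\pi$ and $du\wedge dv\not\equiv0$. Let $Y=B\times(\mb R/\mb Z)^2$, with flat fiber coordinates $(r,y)$ and the product horizontal distribution, and let $f=r$. Take spinors for a spin structure which is bounding in the $y$-direction, twisted by the connection $d+i(u\,dr+v\,dy)$. Form $M$ by capping off each half-cylinder $\{r\ge0\}$ with a disc and extending the data. The Dirac operator on the $y$-circle has eigenvalues of modulus at least $\pi-|v|>0$, so $D$ is Fredholm. On the end, the part of $\AS$ of vertical degree two is $\omega\wedge dr\wedge dy$, where $\omega=(2\pi i)^{-1}du\wedge dv$.

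Now describe the same family by the height function $r-h$, where $h\ge0$ is a function on $B$ with $\int_Bh\,\omega\ne0$. The compact part grows by $\{0\le r\le h\}$, so the first term of \eqref{eqn:main} increases by $h\,\omega$. The integral $\int_{W_0/B}f\,\AS$ equals $\omega/2$ in both descriptions. The index bundle is the same, so the integral of the eta term over $B$ must change.

However, $c_t$ and $A$ change only by multiples of the closed scalar form $dh$. Thus $d_Vf$, $\dot A$, $F$ and $[A,c_t]$ are unchanged, and so are $\alpha_2$ and $\gamma_2$. The index formula without $\beta_2$ therefore fails for at least one of the two height functions. The same is true of the rewritten eta form in \cite[Theorem 5.5]{taylor}, which involves only these four unchanged quantities.
\end{example}

\end{document}
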